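# Balancing an automatic dynamic balancer with arbitrarily high probability by varying the angular velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a rotor carrying a passive two-ball balancer, and ask how likely balance can be made by prescribing the angular velocity in advance. Wright and Peng found numerically, for one set of parameters, a speed profile which balances 98.43% of the initial ball positions. We prove that the supremum is 100%, for all parameters and all supercritical operating speeds at which the balanced state is asymptotically stable. A failure probability $\varepsilon$ is achieved with a spin-up of duration $O(\log(1/\varepsilon))$, and no profile brings that proportion of states near balance in a time of smaller order. Our profiles use no clamp or sensor, never exceed the operating speed, and respect any given bound on the acceleration. The successful motions cross the critical speed with arbitrarily small vibration.

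**Keywords:** automatic dynamic balancer; averaging; basin of attraction; open-loop control; spin-up

## 1 Introduction

A rotor whose centre of mass lies off its axis shakes its supports. This limits the performance of machines from optical disc drives to centrifuges. An automatic dynamic balancer (ADB), introduced by Thearle [1], consists of balls moving in a fluid-filled race attached to the rotor. Above the critical speed the balls can settle where they cancel the imbalance.

They need not do so. The local stability of the balanced state is well understood [2, 3], but this state may coexist with attractors on which the vibration is large [2]. The balls may also fail to keep pace with the rotor near resonance [4, 5]. Whether the device works therefore depends on the initial ball positions, which are normally unknown, and on how the rotor is brought up to speed.

Several authors have used the speed itself as a remedy. Chao, Chiu and Shih [6] reposition a single ball with the help of an observer and a series of speed drops. Yoshida and Naka [7] shape the run-up to reduce the residual positioning error, using simulation and experiment. Convergence theorems are available when the masses have their own actuators [8], but the device is then no longer passive.

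The closest work is that of Wright and Peng [9], who estimated basins of attraction by random sampling. In their main example, with operating speed 2, balance is reached from 55.23% of the ball positions at constant speed, and from 63.88% after a linear ramp. The figure rises to 98.43% if the balls are clamped, the rotor is taken up to speed 3, and the balls are released before it slows down. We know of no earlier result which determines how large the basin can be made.

In this paper we show that it can be made arbitrarily close to the whole (Theorem 1). The balls are sorted at subcritical speed, until nearly all initial positions have been brought close to one configuration or its mirror image. The rotor is then taken through resonance already balanced.

The general ideas have precedents. Removing uncertainty by a fixed sequence of motions is the principle of sensorless manipulation [10]; see [11] for the control of ensembles of points. One of our sorting forces is of Kapitza type [12], and steering along a path of equilibria is the quasi-static method of Coron and Trélat [13]. Our contribution is to show that the single input of the ADB suffices to combine them, for all parameter values and with an exponentially small failure probability.

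Section 2 sets out the model. Section 3 treats low constant speeds, which gather the balls together. Section 4 shows how subcritical variations of the speed carry the pair round the race and split it. In Section 5 we cross the critical speed, prove the main theorem and apply it to the parameters of [9]. Section 6 discusses its limitations.

## 2 Equations of motion

We use the dimensionless model of [9], with two equal balls and a horizontal disc, so that gravity is absent. Let $Z=X+iY$ be the displacement of the disc, $\psi$ its angle and $\Omega=\dot\psi$ its angular velocity. (In [9] the angle is prescribed as $t\Omega(t)$; our $\Omega$ is always the instantaneous speed.) Let $\phi_j$ be the angle of ball $j$ relative to the disc, and $\theta_j=\psi+\phi_j$.

The eccentricity $\lambda$, ball mass $\mu$, external damping $\zeta$ and internal damping $\beta$ are positive. We put $m=2\mu$ and $M=1+m$, and assume throughout that $\lambda<m$, so that the balls outweigh the imbalance. The equations are

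$$
M\ddot Z+\zeta\dot Z+Z=-\frac{d^2}{dt^2}\Big(\lambda e^{i\psi}+\mu\sum_j e^{i\theta_j}\Big),\qquad
\ddot\theta_j+\beta\dot\phi_j=-\operatorname{Im}(\ddot Ze^{-i\theta_j}).\tag{1}
$$

To pass to the rotating frame, set

$$
z=Ze^{-i\psi},\quad D=\frac d{dt}+i\Omega,\quad a=-D^2z,\quad u=\lambda+\mu\sum_je^{i\phi_j},
$$

$$
\Delta(p)=Mp^2+\zeta p+1,\qquad G(p)=p^4/\Delta(p).
$$

Then

$$
\Delta(D)z=-D^2u,\qquad \ddot\phi_j+\beta\dot\phi_j+\dot\Omega=\operatorname{Im}(ae^{-i\phi_j}).\tag{2}
$$

With $\phi_{1,2}=\sigma\pm\delta$ we have $u=\lambda+me^{i\sigma}\cos\delta$ and

$$
\ddot\sigma+\beta\dot\sigma+\dot\Omega=\cos\delta\,\operatorname{Im}(ae^{-i\sigma}),\qquad
\ddot\delta+\beta\dot\delta=-\sin\delta\,\operatorname{Re}(ae^{-i\sigma}).\tag{3}
$$

The state is $x=(\phi,\xi)$, where $\xi=(z,\dot z,\dot\sigma,\dot\delta)$. The phase space is $\mathcal X=\mathcal R\times\mathbb R^6$, where $\mathcal R$ is the torus of ball positions. We identify $\mathcal R$ with the set $\xi=0$ of *rest states*.

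Exchanging the balls is a symmetry, so the *coincident* states $\delta=\dot\delta=0$ form an invariant set. We write $[\sigma]$ for the coincident rest state with angle $\sigma$; these points form the *diagonal* of $\mathcal R$. In the coordinates $(\sigma,\delta)$ we also distinguish the rest states

$$
b_\pm=(-\pi,\pm\delta_*),\qquad o_\pm=(-\pi,\pm\pi/2),\qquad \delta_*=\arccos(\lambda/m).
$$

The *balanced states* $b_\pm$ have $u=0$ and are equilibria at every constant speed. At $o_\pm$ the balls are opposite each other.

The positive definite energy

$$
H=\tfrac12|Z|^2+\tfrac12|\dot Z|^2+\tfrac\mu2\sum_j|\dot Z+i\dot\theta_je^{i\theta_j}|^2
$$

satisfies

$$
\dot H=-\zeta|\dot Z|^2-\mu\beta\sum_j\dot\theta_j(\dot\theta_j-\Omega)-\lambda\operatorname{Re}\Big(\overline{\dot Z}\,\frac{d^2}{dt^2}e^{i\psi}\Big).\tag{4}
$$

Suppose that $\Omega$ and $\dot\Omega$ are bounded. Adding to $H$ a small positive multiple of $\operatorname{Re}\big(\bar Z(M\dot Z+i\mu\sum\dot\theta_je^{i\theta_j})\big)$ gives a comparable function $\tilde H$ with $d\tilde H/dt\le-c\tilde H+C$. Thus solutions are bounded for all positive time, in terms of their initial data and the bounds on $\Omega,\dot\Omega$. Here and below, $c$ and $C$ are positive constants which may change from line to line.

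We shall also use the following consequence of (1):

$$
y_j:=\phi_j+\frac{\dot\theta_j+\operatorname{Im}(\dot Ze^{-i\theta_j})}{\beta}
\quad\text{satisfies}\quad
\beta\dot y_j=-\dot\theta_j\operatorname{Re}(\dot Ze^{-i\theta_j}).\tag{5}
$$

The last expression is of second order in $(\xi,\Omega)$.

Finally, define $\Omega_*\in(0,M^{-1/2})$ by $\arg\Delta(i\Omega_*)=\arcsin(\lambda/m)$. Fix any $\Omega_1\in(\Omega_*,1)$ and any acceleration bound $\eta>0$. All speed profiles are continuous and piecewise smooth.

## 3 Constant angular velocity

We begin with a stationary or nearly stationary disc.

**Lemma 1.** (a) *If $\Omega\equiv0$, the solution from $x$ tends to a rest state $\Pi(x)$. The map $\Pi:\mathcal X\to\mathcal R$ is an analytic submersion, and the flow converges to it in $C^1$ on compact sets.*

(b) *Suppose $|\Omega|,|\dot\Omega|\le h$ with $h$ small, and $\Omega=0$ for $t\ge T$. Put $\chi(t)=\min(1,e^{-c(t-T)})$ and $d=\operatorname{dist}(\delta,\pi\mathbb Z)$. Every solution starting in $\mathcal R$ satisfies*

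$$
|\xi|\le Ch\chi,\qquad |\dot\delta|\le Ch\chi\,d,
$$

*with constants independent of $h$ and $T$.*

*Proof.* Near $\mathcal R$ the equations have the form

$$
\dot\phi=O(|\xi|),\qquad \dot\xi=A(\phi)\xi+B(\phi)\dot\Omega+O(|\xi|^2+\Omega^2+\dot\Omega^2).\tag{6}
$$

When $\Omega\equiv0$, (4) and LaSalle's principle give $\xi\to0$. The same argument for the linearised equations shows that every $A(\phi)$ is a stable matrix.

Now take complex initial data near a rest state $\phi_0$. A quadratic Lyapunov function for $A(\phi_0)$ shows that $\xi$ decays exponentially and that $\phi$ moves by $O(|\xi(0)|)$. Hence the holomorphic flow maps converge uniformly there, and so do their derivatives. Near $\mathcal R$ the limit is an analytic retraction onto $\mathcal R$. Composing with the flow proves (a).

For (b), use a Lyapunov function $\xi^TL(\phi)\xi$ with $A^TL+LA=-I$. This gives $|\xi|\le Ch\chi$, and hence $|a|\le Ch\chi$. By (3), for each integer $k$ the function $v=\delta-k\pi$ solves

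$$
\ddot v+\beta\dot v+g(t)v=0,\qquad |g|\le|a|,\qquad \dot v(0)=0.
$$

Either $v\equiv0$, or $\rho=\dot v/v$ solves $\dot\rho=-(\beta+\rho)\rho-g$ with $\rho(0)=0$. In the second case $|\rho|\le Ch\chi$, after decreasing $c$ if necessary. ∎

A *pulse* is a profile on a finite interval which vanishes at both ends and satisfies $0\le\Omega\le\Omega_1$ and $|\dot\Omega|\le\eta$. Its *pulse map* $\Phi:\mathcal X\to\mathcal X$ takes initial states to final states. Its *rest map* is $\Pi\circ\Phi|_{\mathcal R}$.

We call $f:\mathcal R\to\mathcal R$ *realisable* if $f\circ\Pi$ is a limit of pulse maps, in $C^1$ on compact sets. Compositions and $C^1$ limits of realisable maps are realisable. By inserting long pauses, we see that rest maps are realisable, and so is any $f$ which is a $C^1$ limit of restrictions $\Phi|_{\mathcal R}$.

A realisable map commutes with exchange of the balls. It therefore preserves the diagonal, where its derivative in $(\sigma,\delta)$ has the form $\operatorname{diag}(\rho_\sigma,\rho_\delta)$. We call $\rho_\delta$ its *multiplier*. On the diagonal we write $f(\sigma)$ for the image angle, lifted to $\mathbb R$ by following the motion.

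The torus $\mathcal R$ is compact, consists of equilibria when $\Omega=0$, and attracts exponentially. The persistence theorem for normally hyperbolic manifolds [14, 15] therefore applies with any finite degree of smoothness. If $\Omega$ is $h$ times a fixed constant or smooth periodic function, and $h$ is small, it gives the following.

- There is an invariant torus, which is a graph over $\phi$ (periodic in $t$) and contains every solution that stays near $\mathcal R$ for all time.
- Each nearby solution converges exponentially to a unique solution on this torus, together with its first derivatives in the initial data. The rate is independent of $h$.
- The graph and this asymptotic phase depend smoothly on the state and on $h$.

**Lemma 2.** *For small constant $\Omega=h>0$, the motion on the invariant torus $\mathcal R_h$ is*

$$
\dot\phi=\beta^{-1}h^4\big(E(\phi)+O(h)\big),\qquad E(\phi)=\big(\operatorname{Im}(ue^{-i\phi_j})\big)_{j=1,2},
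$$

*with the remainder estimated in $C^1$. If $\Omega=h\min(t,1)$, the solution from $\phi\in\mathcal R$ is asymptotic to the solution on $\mathcal R_h$ whose position at $t=1$ is*

$$
\Theta_h(\phi)=\phi-\frac h\beta(1,1)+O(h^2).\tag{7}
$$

*The map $\Theta_h$ is a diffeomorphism, $C^1$-close to the identity.*

*Proof.* On $\mathcal R_h$ write $\dot\phi=Y(\phi,h)$, where $Y(\phi,0)=0$. The operator $D=Y\cdot\nabla+ih$ raises the order in $h$ by one. So (2) gives $z=O(h^2)$, $a=O(h^4)$ and $Y=O(h^4)$. It follows that $D=ih+O(h^4)$, $z=h^2u+O(h^3)$ and $a=h^4u+O(h^5)$. This gives the formula for $Y$.

By (5), $y$ changes by $O(h^2)$ during the ramp. Afterwards the two solutions are $O(he^{-ct})$ apart, so their values of $\dot y$ differ by $O(h^2e^{-ct})$. Their values of $y$ at $t=1$ thus differ by $O(h^2)$. On $\mathcal R_h$ we have $y=\phi+(h/\beta)(1,1)+O(h^2)$, which gives (7). The last assertion follows from smooth dependence on $h$. ∎

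The field $E$ is the gradient of $|u|^2/2\mu$. Its flow $E_t$ is given by

$$
\dot\sigma=-\lambda\cos\delta\sin\sigma,\qquad \dot\delta=-\sin\delta\,(\lambda\cos\sigma+m\cos\delta).\tag{8}
$$

There are six equilibria, all hyperbolic: the sink $[0]$, the sources $b_\pm$, and the saddles $\phi=(\pi,\pi),(0,\pi),(\pi,0)$. The separatrices of $(\pi,\pi)$ run along the diagonal to the sink, and along $\sigma=\pi$ from the sources. The other two saddles have equal values of $|u|$. Hence there are no saddle connections, and the flow is Morse–Smale and structurally stable [16]. The points $o_\pm$ also lie on the invariant line $\sigma=0$, and $E_t(o_\pm)\to[0]$.

A *trapezoid* of height $h$ and length $\tau$ is the pulse which rises linearly to $h$ in unit time, stays there for time $\tau$, and falls linearly in unit time. Taking $\tau=\beta t/h^4$ and letting $h\to0$ shows that $E_t$ is realisable.

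**Lemma 3.** *Let $U$ be a neighbourhood of $[0]$ in $\mathcal X$. For small fixed $h$, the trapezoid of height $h$ and length $n$ sends $\mathcal R$ into $U$, apart from a set of area $O(e^{-cn})$.*

*Proof.* By Lemma 2 it suffices to consider the flow on $\mathcal R_h$, which has the same phase portrait as (8). Choose small boxes about its equilibria, the one about the sink being forward invariant and well inside $U$. An orbit visits each box at most once, and spends a bounded time outside the boxes.

The points of a saddle or source box which remain in it for time $s$ have area $O(e^{-cs})$. The flow for time $t$ distorts area by a factor of at most $e^{Ct}$. Choose positive $s_1,\dots,s_5$ with sum $1/2$ and with $cs_k\ge2C(s_1+\dots+s_{k-1})$.

Let $n$ be large, and consider an orbit which is not in the sink's box at time $n$. There is a first $k$ for which its $k$th visit lasts longer than $s_kn$. This visit starts before time $(s_1+\dots+s_{k-1})n+O(1)$. Summing over the integer times in that range bounds the area of such initial points by $O(ne^{-cs_kn/2})$. ∎

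## 4 Time-dependent angular velocity with $\Omega\le\Omega_1$

A low constant speed collects the balls on the heavy side of the disc. We now find a way of separating them, and a way of moving them to the light side.

**Lemma 4.** *Let $\kappa=\mu/(1+\mu)$, and let $K_t$ be the flow of*

$$
(\dot\sigma,\dot\delta)=-\nabla W,\qquad W=\frac{1+\kappa\cos2\sigma\cos2\delta}{1-\kappa^2\cos^22\delta}.
$$

*Then $K_t$ is realisable for every $t\ge0$.*

*Proof.* Take $\Omega=h(1-\cos\omega t)$, with $\omega$ fixed and $h$ small. By (6), the invariant torus is $\xi=h\xi_1(t,\phi)+O(h^2)$, where $\xi_1$ is the periodic solution of $\partial_t\xi_1=A\xi_1+B\omega\sin\omega t$. Thus $\xi_1=-B\cos\omega t+O(1/\omega)$, in $C^1$ with respect to $\phi$.

To find $B$, identify $\mathbb C$ with $\mathbb R^2$ and put $\mathbf n_j=e^{i\phi_j}$, $\mathbf t_j=ie^{i\phi_j}$ and $\mathbf e=i$. At rest, (1) gives $\ddot z=V\dot\Omega$ and $\ddot\theta_j=-(\mathbf t_j\cdot V)\dot\Omega$, where

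$$
V=-\lambda N^{-1}\mathbf e,\qquad N=MI-\mu\sum_j\mathbf t_j\mathbf t_j^T=I+\mu\sum_j\mathbf n_j\mathbf n_j^T.
$$

To leading order, therefore, $\dot z=-hV\cos\omega t$ and $\dot\theta_j=h+h(\mathbf t_j\cdot V)\cos\omega t$.

Use $y$ as the coordinate on the torus. By (5), $\dot y_j=O(h^2)$, and the time average of its $h^2$ term is

$$
\frac{h^2}{2\beta}\Big((\mathbf t_j\cdot V)(\mathbf n_j\cdot V)+O(1/\omega)\Big)
=-\frac{h^2\lambda^2}{4\mu\beta}\Big(\frac{\partial}{\partial\phi_j}\,\mathbf e^TN^{-1}\mathbf e+O(1/\omega)\Big).
$$

Since

$$
N=(1+\mu)I+\mu\cos2\delta\begin{pmatrix}\cos2\sigma&\sin2\sigma\\ \sin2\sigma&-\cos2\sigma\end{pmatrix},
$$

we have $\mathbf e^TN^{-1}\mathbf e=W/(1+\mu)$.

Run the modulation for the whole number of periods nearest to a suitable multiple of $h^{-2}$. The usual near-identity averaging transformation removes the oscillating $h^2$ term and leaves a remainder $O(h^3)$ in $C^1$. By Gronwall's inequality, as $h\to0$ the pulse maps on $\mathcal R$ converge in $C^1$ to the averaged flow. Now let $\omega\to\infty$. ∎

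Table 1 lists the equilibria of $K_t$ that we need. At both coincident equilibria, the exponent in the $\delta$ direction exceeds that in the $\sigma$ direction. This is the mechanism which splits the pair.

| Equilibrium | $\sigma$ exponent | $\delta$ exponent |
|---|---|---|
| sink $[-\pi/2]$ | $-4\kappa/(1-\kappa^2)$ | $-4\kappa/(1+\kappa)^2$ |
| source $[-\pi]$ | $4\kappa/(1-\kappa^2)$ | $4\kappa/(1-\kappa)^2$ |
| sinks $o_\pm$ | $-4\kappa/(1-\kappa^2)$ | $-4\kappa/(1+\kappa)^2$ |

*Table 1: Linearisation of the flow $K_t$.*

We record three further properties.

**(K1)** On the diagonal, $\dot\sigma=2\kappa\sin2\sigma/(1-\kappa^2)$. So $[-\pi/2]$ attracts every $[\sigma]$ with $-\pi<\sigma<0$.

**(K2)** On the invariant line $\sigma=-\pi$, we have $\dot\delta=2\kappa\sin2\delta/(1-\kappa\cos2\delta)^2$. So two orbits run from $[-\pi]$ through $b_\pm$ to $o_\pm$. In particular, $b_\pm$ lie in the unstable manifold of $[-\pi]$, which is open.

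**(K3)** For small $d_0$, every point with $|\sigma+\pi|\le2|\delta|$ and $0<|\delta|\le d_0$ is attracted to $o_+$ or $o_-$. Indeed, both coordinate lines through the source are invariant. By Table 1, the quantity $|\sigma+\pi|/|\delta|^\gamma$ therefore decreases near the source for some $\gamma\in(0,1)$. When $|\delta|$ reaches a fixed small value we have $|\sigma+\pi|=O(d_0^{1-\gamma})$, and the claim follows from (K2).

To move the pair, we regard $\Omega$ as a state variable and $\dot\Omega$ as the control. We use the Hautus test [17]: a single-input system $\dot x=Ax+Bv$ is stabilisable if and only if $(sI-A\;\;B)$ has full row rank whenever $\operatorname{Re}s\ge0$. Equivalently, for each such $s$, the solutions $(x,v)$ proportional to $e^{st}$ form a space of dimension one. The next lemma is a simple version of the quasi-static method [13].

**Lemma 5.** *Suppose that a smooth control system has a compact path of equilibria with zero control, and that its linearisation is stabilisable at each of them. Then any state sufficiently near one end can be steered arbitrarily near the other end. The control can be bounded by $\eta$, and the state kept in any prescribed neighbourhood of the path.*

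*Proof.* A stabilising gain and a quadratic Lyapunov function for one equilibrium also serve for nearby equilibria. By compactness there is a uniform radius from within which each equilibrium can be approached by linear feedback, with the constraints respected. Choose finitely many equilibria along the path, spaced by less than half this radius, and approach them in turn. ∎

Feedback is used here only to construct a control. We record that control as a function of time and then apply it without measurement.

For the coincident system put $w=m+\lambda e^{-i\sigma}$. Its equilibria with $\Omega>0$ are given by

$$
\operatorname{Im}\big(G(i\Omega)w\big)=0,\qquad\text{that is,}\qquad\arg\Delta(i\Omega)=\arg w.\tag{9}
$$

Now $\operatorname{Re}w>0$ and $|\arg w|\le\arcsin(\lambda/m)$, while $\arg\Delta(i\Omega)$ increases from $0$ to $\pi$ with positive derivative. The equilibria thus form a single branch, parametrised by $\sigma\in(-\pi,0)$, on which $0<\Omega\le\Omega_*$. It leads from the heavy side of the disc to the light side.

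**Lemma 6.** *The linearised coincident system is stabilisable at every point of the branch (9).*

*Proof.* Let $\operatorname{Re}s\ge0$, and write

$$
G_\pm=G(s\pm i\Omega),\qquad G_c=\tfrac12(G_++G_-),\qquad a_0=G(i\Omega)w>0.
$$

As $\Delta(s\pm i\Omega)\ne0$, the perturbation of $z$ is determined by the other perturbations. For $s=0$ the control vanishes, and there remains the linearisation of (9) in $(\sigma,\Omega)$. Its $\Omega$ coefficient is nonzero, so the test is satisfied.

For $s\ne0$, write the speed perturbation as $s\tilde\psi$ and use the frame rotating uniformly with the unperturbed balls. The total imbalance is perturbed by $i(m\tilde\sigma+w\tilde\psi)$. The ball equation becomes $\mathcal D(s)\tilde\sigma+\mathcal N(s)\tilde\psi=0$, where

$$
\mathcal D=s^2+\beta s+a_0-mG_c,\qquad \mathcal N=s^2+a_0-\tfrac12(G_+w+G_-\bar w).
$$

We must show that these functions have no common zero with $\operatorname{Re}s\ge0$ and $s\neq0$.

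First consider $\mathcal D$. Let $g(\nu)=\zeta\nu^5/|\Delta(i\nu)|^2$. For $\nu>0$,

$$
\operatorname{Im}\mathcal D(i\nu)=\beta\nu+\tfrac m2\big(g(\Omega+\nu)-g(\Omega-\nu)\big)>0.\tag{10}
$$

The inequality is clear if $\nu\ge\Omega$. Otherwise put $\nu_\pm=\Omega\pm\nu$, so that $M\nu_+\nu_-<1$. Then

$$
\frac{|\Delta(i\nu_-)|^2}{\nu_-^2}-\frac{|\Delta(i\nu_+)|^2}{\nu_+^2}=(\nu_+^2-\nu_-^2)\Big(\frac1{\nu_+^2\nu_-^2}-M^2\Big)>0,
$$

and hence $g(\nu_+)>g(\nu_-)$.

The function $\mathcal D$ has no poles in the closed right half-plane, and $\mathcal D\sim s^2/M$ at infinity. By (10) and the argument principle, it has no zero in the open right half-plane if $\mathcal D(0)>0$. If $\mathcal D(0)<0$ it has exactly one, which is then real. If $\mathcal D(0)=0$ it has none, as one sees by adding a small positive constant and passing to the limit.

It remains to show that $\mathcal N(s)>0$ for real $s>0$ when $\mathcal D(0)<0$. Since

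$$
\mathcal D(0)=a_0\lambda(\lambda+m\cos\sigma)/|w|^2,
$$

in this case $\cos\sigma<0$, and so $\operatorname{Re}w<M$. By (9), $w=k\Delta(i\Omega)$ with $k>0$. Hence

$$
\mathcal N(s)=\Big(1-\frac{\operatorname{Re}w}M\Big)s^2+k\Gamma,\qquad
\Gamma=\Omega^4+\frac{1-M\Omega^2}{M}s^2-\operatorname{Re}\big(G_+\Delta(i\Omega)\big).
$$

Put $\hat s=\sqrt M\,s$, $\hat\zeta=\zeta/\sqrt M$ and $q=M\Omega^2$. Expansion gives

$$
\begin{aligned}
M^2|\Delta(s+i\Omega)|^2\,\Gamma={}&\hat\zeta q^2(1+q)\hat s+\big[1+3q+\hat\zeta^2q(1+2q)\big]\hat s^2+2\hat\zeta(1+3q+q^2)\hat s^3\\
&+\big[1+\hat\zeta^2(1+2q)\big]\hat s^4+\hat\zeta(1+q)\hat s^5.
\end{aligned}
$$

Every coefficient is positive, so $\mathcal N(s)>0$. ∎

We also need to know that transporting the pair does not erase the small distance between the balls.

**Lemma 7.** (a) *Let $-\pi<\sigma_0\le0$, and let $I\subset(-\pi,\sigma_0)$ be a nonempty open interval. Some rest map takes $\sigma_0$ into $I$ and has nonzero multiplier at $[\sigma_0]$.*

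(b) *There is a $C^1$-continuous family of realisable maps $R_\tau$, $0\le\tau\le\tau_1$, all with nonzero multiplier at $[-\pi/2]$, such that*

$$
R_{\tau_1}(-\pi/2)<-\pi<R_0(-\pi/2).
$$

*The family $R_\tau\circ\Pi$ can be approximated, uniformly in $\tau$, by continuous families of pulse maps.*

*Proof.* By Lemma 2 and (8), the diagonal of $\mathcal R_h$ carries exactly two equilibria: a sink $\sigma_s=O(h)$ and a source $\sigma_u=-\pi+O(h)$. Both satisfy (9), so $-\pi<\sigma_u<\sigma_s<0$.

(a) Take $h$ small. Ramp up to speed $h$ and wait until the solution from $[\sigma_0]$ is close to the sink. By Lemmas 5 and 6, we can then steer it along the branch to a point close to the source. Ramp down in unit time. The rest map of this pulse takes $\sigma_0$ to $-\pi+O(h)$, which is less than $\sup I$.

Now multiply the whole pulse by $\alpha\in[0,1]$. The final angle is continuous in $\alpha$ and equals $\sigma_0$ at $\alpha=0$. It therefore lies in $I$ for a nonempty open set of $\alpha$. By Lemma 1(a) the multiplier is analytic in $\alpha$. It equals $1$ at $\alpha=0$, so it has only finitely many zeros, and we choose $\alpha$ to avoid them.

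(b) Let $S_\tau$ be the rest map of the trapezoid of small height $h$ and length $\tau$. By Lemma 1(b), it reduces the distance to the diagonal by a factor of at most $e^{Ch(\tau+1)}$. So its multipliers are nonzero.

Let $I=(-\pi+h/3\beta,\,-\pi+2h/3\beta)$ and $\sigma\in I$. By (5), $S_0(\sigma)=\sigma+O(h^2)>-\pi$. By (7), on the other hand, $\sigma_s-2\pi<\Theta_h(\sigma)<-\pi<\sigma_u$. Hence $S_\tau(\sigma)=-2\pi+O(h)$ for large $\tau$.

Take $P$ from (a) with $P(-\pi/2)\in I$, and put $R_\tau=S_\tau\circ P$. The approximating pulses are obtained by inserting long pauses of fixed duration. ∎

From now on, $Q$ denotes a rest map given by Lemma 7(a), with $Q(0)\in(-\pi,0)$ and with nonzero multiplier at $[0]$.

## 5 Time-dependent angular velocity with $\Omega\le\Omega_f$

The balanced states are unstable at low speed. Nevertheless, they can be followed through the whole speed range.

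**Lemma 8.** *The linearisation at $b_\pm$ is stabilisable for every $\Omega>0$.*

*Proof.* By symmetry we consider $b_+$, where $\tilde u=m\sin\delta_*\,\tilde\delta-i\lambda\tilde\sigma$. Keep the notation $G_\pm,G_c$, and put $G_d=(G_+-G_-)/2i$ and $\ell=s^2+\beta s$. For solutions proportional to $e^{st}$, (3) gives

$$
\begin{aligned}
\ell\tilde\delta&=\sin\delta_*\,(m\sin\delta_*\,G_c\tilde\delta+\lambda G_d\tilde\sigma),\\
\ell\tilde\sigma+s\tilde\Omega&=\cos\delta_*\,(\lambda G_c\tilde\sigma-m\sin\delta_*\,G_d\tilde\delta).
\end{aligned}\tag{11}
$$

At $s=0$ we have $G_c^2+G_d^2=|G(i\Omega)|^2\ne0$. Thus $\tilde\sigma=\tilde\delta=0$, and only $\tilde\Omega$ is free.

For $s\ne0$ the second equation determines $\tilde\Omega$. The test can then fail only if the first equation vanishes identically, which requires

$$
G_+=G_-=\ell/(m\sin^2\delta_*).
$$

By conjugation, assume $0\le\arg s\le\pi/2$. Put $p=s+i\Omega$, so that $\arg s\le\arg p\le\pi/2$ and $\arg p>0$. As $\Delta(p)$ is a positive combination of $1$, $p$ and $p^2$, its argument lies in $(0,2\arg p)$. Consequently

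$$
0\le\arg\ell\le2\arg s\le2\arg p<\arg G_+<4\arg p\le2\pi.
$$

So $G_+$ is not a positive multiple of $\ell$. ∎

Fix an operating speed $\Omega_f>1$ at which $b_\pm$ are asymptotically stable, and a tolerance $r>0$. A *spin-up of duration $T$* is a profile on $[0,\infty)$ such that

$$
\Omega(0)=0,\qquad 0\le\Omega\le\Omega_f,\qquad |\dot\Omega|\le\eta,\qquad \Omega(t)=\Omega_f\ \text{ for }t\ge T.
$$

We say that it *balances* an initial state if the solution converges to $b_+$ or $b_-$. It does so *quietly* if, in addition, the solution stays within distance $r$ of its limit from the first time that $\Omega$ exceeds $\Omega_1$.

**Lemma 9.** *Some spin-up quietly balances every state in a neighbourhood $\mathcal O\subset\mathcal X$ of $\{o_+,o_-\}$.*

*Proof.* Take $h$ small and put $\phi^0=\Theta_h^{-1}(b_+)$. The equilibrium $b_+$ lies on $\mathcal R_h$. So, after a ramp to speed $h$, the solution from $\phi^0$ converges to $b_+$, remaining within $O(h)$ of it throughout.

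By Lemmas 5 and 8 we can now raise the speed to just below $\Omega_f$, keeping the state as near $b_+$ as we please. A last, arbitrarily short ramp reaches $\Omega_f$ and leaves the state in the basin of $b_+$. By stability, continuous dependence and symmetry, this spin-up quietly balances a neighbourhood of $\phi^0$ and of its mirror image. It therefore suffices to find a realisable map which takes $o_+$ to one of these two points.

For large $t$, the point $\phi^1=QE_t(o_+)$ is off the diagonal, and by (K1) it is attracted to $[-\pi/2]$ under $K$. Let $(\sigma,\delta)$ be the coordinates of $R_\tau K_s(\phi^1)$. By Lemma 7(b), there are $s_0,d_1,d_2>0$ such that:

- for $s\ge s_0$, we have $\sigma>-\pi+d_1$ at $\tau=0$, and $\sigma<-\pi-d_1$ at $\tau=\tau_1$;
- $|\delta|\ge d_2$ at $s=s_0$, for every $\tau$;
- $\delta\to0$ as $s\to\infty$, uniformly in $\tau$.

Apply the two-dimensional intermediate value theorem of Poincaré and Miranda on $[0,\tau_1]\times[s_0,s_1]$, with $s_1$ large. It shows that every pair $(\sigma,|\delta|)$ with $|\sigma+\pi|<d_1$ and $0<|\delta|<d_2$ is attained.

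For small $h$, (K2) shows that the backward $K$-orbit of $\phi^0$ enters this set. A further application of $K$ thus reaches $\phi^0$ or its mirror image. ∎

It remains to bring most of $\mathcal R$ into $\mathcal O$ quickly. For this we need an estimate which holds for a fixed pulse, however close together the balls are.

Near the diagonal use $(\Pi(x),\xi)$ as coordinates, and let $\hat\sigma,\hat\delta$ be the angles of $\Pi(x)$. Exchange of the balls reverses $x_a=(\hat\delta,\dot\delta)$ and fixes $x_s=(\hat\sigma,\dot\sigma,z,\dot z)$. For a coincident reference state $x^\circ$, define

$$
\mathcal C=\{x:\hat\delta\ne0,\ |\dot\delta|\le|\hat\delta|\},\qquad \varrho(x,x^\circ)=|x_s-x^\circ_s|/|\hat\delta(x)|.
$$

**Lemma 10.** *Let $f$ be realisable, with derivative $\operatorname{diag}(\rho_\sigma,\rho_\delta)$ at $[\sigma_0]$ and $\rho_\delta\ne0$. Given $\vartheta>0$, there is a neighbourhood $U$ of $[\sigma_0]$ with the following property. For every pulse map $\Phi$ sufficiently close to $f\circ\Pi$, every $x\in U\cap\mathcal C$ and every coincident $x^\circ\in U$,*

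$$
\Phi x\in\mathcal C,\qquad
\Big|\frac{\hat\delta(\Phi x)}{\hat\delta(x)}-\rho_\delta\Big|\le\vartheta,\qquad
\varrho(\Phi x,\Phi x^\circ)\le\Big(\Big|\frac{\rho_\sigma}{\rho_\delta}\Big|+\vartheta\Big)\varrho(x,x^\circ)+\vartheta.
$$

*The choices can be made uniformly over a compact family of such maps $f$.*

*Proof.* In these coordinates $f\circ\Pi$ is $(\hat\sigma,\hat\delta,\xi)\mapsto(f(\hat\sigma,\hat\delta),0)$. Moreover, $(\Phi x)_a$ is exactly zero whenever $x_a=0$. The mean value theorem therefore gives

$$
(\Phi x)_a=(\rho_\delta\hat\delta,0)+o(1)|x_a|,
$$

$$
|(\Phi x)_s-(\Phi x^\circ)_s|\le(|\rho_\sigma|+o(1))|x_s-x_s^\circ|+o(1)|x_a|.
$$

Here $o(1)$ tends to zero as $U$ shrinks and $\Phi$ approaches $f\circ\Pi$. The claims follow because $|x_a|\le2|\hat\delta|$ on $\mathcal C$. ∎

**Theorem 1.** *Let $0<\lambda<2\mu$ and $\beta,\zeta>0$. Suppose that the balanced states are asymptotically stable at $\Omega_f>1$. Fix $\eta,r>0$ and $\Omega_1\in(\Omega_*,1)$. Then there is a constant $C$ such that, for every $\varepsilon\in(0,1/2)$, some spin-up of duration at most $C\log(1/\varepsilon)$ quietly balances at least a fraction $1-\varepsilon$ of $\mathcal R$.*

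*Proof.* In Steps 1 and 2 we choose three pulses which do not depend on $\varepsilon$.

*Step 1: the modulation.* Apply Lemma 10 to $K_1$ at $[-\pi/2]$ and at $[-\pi]$. By Table 1, we obtain neighbourhoods $U_1$ and $U_2$ of these points on which each application gives

$$
\varrho_{\rm new}\le\gamma\varrho+\tfrac12(1-\gamma),\qquad 0<\gamma<1.\tag{12}
$$

On $U_2$, each application also multiplies $|\hat\delta|$ by a factor in an interval $[\Lambda_1,\Lambda_2]$, with $\Lambda_1>1$. Take $U_1$ to be a closed ball on which $K_1\circ\Pi$ is a contraction, and on which Lemma 10 applies to every $R_\tau$.

Choose $d_0$ so small that the following hold:

- the states with $|\xi|,|\hat\sigma+\pi|,|\hat\delta|\le3\Lambda_2d_0$ lie in $U_2$;
- $R_0(-\pi/2)>-\pi+d_0$ and $R_{\tau_1}(-\pi/2)<-\pi-d_0$;
- iteration of $K_1\circ\Pi$ attracts to $\{o_+,o_-\}$ the compact set
$$
\mathcal Z=\{|\xi|\le3\Lambda_2d_0,\ \ |\hat\sigma+\pi|\le2|\hat\delta|,\ \ d_0\le|\hat\delta|\le\Lambda_2d_0\}.
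$$

The last condition can be met by (K3).

Now fix a pulse map $\Psi$ sufficiently close to $K_1\circ\Pi$. It satisfies the estimates above and contracts $U_1$ to a fixed point $x^\circ$. This point is close to $[-\pi/2]$, and is coincident by symmetry. Since $o_\pm$ are sinks and $\mathcal Z$ is compact, we may also assume that all sufficiently high iterates of $\Psi$ send $\mathcal Z$ into the set $\mathcal O$ of Lemma 9.

*Step 2: the two transfers.* Take a continuous family of pulse maps $\Phi_\tau$ close to $R_\tau\circ\Pi$. Consider the coincident orbits $\Psi^k\Phi_\tau x^\circ$, $k\ge0$, with $\hat\sigma$ lifted to $\mathbb R$. If the approximations are close enough, these orbits satisfy $|\xi|\le d_0$. By (K1), we may also assume that each of the inequalities

$$
\hat\sigma>-\pi+d_0,\qquad \hat\sigma<-\pi-d_0
$$

persists along such an orbit once it holds.

The values of $\tau$ for which the first inequality eventually holds form an open set containing $0$. Those for the second form a disjoint open set containing $\tau_1$. Some $\tau$ therefore belongs to neither. Fix this value; its orbit satisfies $|\hat\sigma+\pi|\le d_0$ for all $k$.

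Next choose $t$ such that $K_tQ[0]$ is interior to $U_1$. By Lemma 10, there are a pulse map $J$ and a neighbourhood $U_0$ of $[0]$ such that $J(U_0\cap\mathcal C)\subset U_1\cap\mathcal C$, and $J$ reduces $|\hat\delta|$ there by at most a constant factor. Finally, fix a small $h$ for which Lemma 3 applies to $U_0$.

*Step 3: the profile.* Let $n$ be a large integer, and let $k_1,k_2$ be large integers independent of $n$. Apply in succession:

1. the trapezoid of height $h$ and length $n$;
2. the pulse for $J$;
3. the pulse for $\Psi$, repeated $k_1n$ times;
4. the pulse for $\Phi_\tau$;
5. the pulse for $\Psi$, repeated $k_2n$ times;
6. the spin-up of Lemma 9.

The total duration is $O(n)$. Discard the exceptional set of Lemma 3, together with the initial positions for which $\operatorname{dist}(\delta,\pi\mathbb Z)<e^{-n}$. The discarded area is $O(e^{-cn})$.

By Lemma 1(b), after stage 1 every remaining state lies in $U_0\cap\mathcal C$ and has $|\hat\delta|\ge e^{-Cn}$. After stage 2 it lies in $U_1\cap\mathcal C$, with a bound of the same form. Thus $\varrho(x,x^\circ)\le e^{Cn}$.

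By (12), if $k_1$ is large enough, stage 3 ends with $\varrho\le1$. At that time $|\hat\delta|\ge e^{-C'n}$ for some constant $C'$. Moreover, the distance to $x^\circ$ tends to zero uniformly as $n\to\infty$.

From now on we measure $\varrho$ relative to the reference orbit of Step 2. After stage 4 the state lies in $\mathcal C$, and $\varrho$ is bounded independently of $n$. By (12), a bounded number of applications of $\Psi$ restores $\varrho\le1$. For large $n$, the state remains within $d_0$ of the reference orbit during these steps.

Thereafter, as long as $|\hat\delta|<d_0$, the state stays in $U_2\cap\mathcal C$ with $\varrho\le1$, and $|\hat\delta|$ grows by a factor of at least $\Lambda_1$ at each step. Hence $|\hat\delta|$ enters $[d_0,\Lambda_2d_0]$ within $O(n)$ steps. At that moment

$$
|\hat\sigma+\pi|\le d_0+|\hat\delta|\le2|\hat\delta|,\qquad |\xi|\le d_0+2|\hat\delta|\le3\Lambda_2d_0,
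$$

so the state is in $\mathcal Z$.

If $k_2$ is large enough, stage 5 therefore ends in $\mathcal O$, and stage 6 balances the state quietly. Taking $n$ to be a sufficiently large multiple of $\log(1/\varepsilon)$, rounded up, completes the proof. ∎

The theorem is sharp in two respects.

**Proposition 1.** (a) *Every spin-up fails to balance some rest state in which the balls are opposite each other.*

(b) *If $r$ is small, there are $c,C>0$ such that, for every spin-up and every time $T$, a fraction at least $ce^{-CT}$ of $\mathcal R$ is farther than $r$ from both balanced states at time $T$. Thus the order $\log(1/\varepsilon)$ in Theorem 1 cannot be improved.*

*Proof.* (a) The initial states attracted to $b_+$ and those attracted to $b_-$ form disjoint open sets, which are interchanged by exchanging the balls. The circle $\phi_2=\phi_1+\pi$ is connected and is invariant under this exchange. So it cannot lie in their union.

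(b) By Section 2, $|a|$ is bounded uniformly over all spin-ups and all initial rest states. Then (3) gives $|\delta(T)|\le e^{CT}|\delta(0)|$. Hence a strip of width $ce^{-CT}$ about the diagonal is still far from $b_\pm$ at time $T$. ∎

Wright and Peng remarked that the basins ought to be studied in the full eight-dimensional phase space. There we obtain the following dichotomy.

**Corollary 1.** *Let the initial state have any absolutely continuous distribution on $\mathcal X$, and let $\Omega_f>1$. If $b_\pm$ are asymptotically stable at $\Omega_f$, the supremum over spin-ups of the probability of balance is $1$. If their linearisation has an eigenvalue with positive real part, the probability is $0$ for every spin-up.*

*Proof.* Since $\Pi$ is a submersion, the distribution of $\Pi(x)$ is absolutely continuous on $\mathcal R$. By Theorem 1, some spin-up balances $\Pi(x)$ with probability as near $1$ as we wish. The set of states that it balances is open in $\mathcal X$, so it suffices to precede it by a long pause.

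In the unstable case, the centre-stable manifold theorem shows that the states converging to $b_\pm$ at constant speed form a null set. The time-$T$ map of a spin-up is a diffeomorphism, so the preimage of this set is also null. ∎

We finish by checking the stability hypothesis for the parameters of [9], namely $\lambda=0.01$, $\mu=0.05$ and $\zeta=0.5$. Setting $\tilde\Omega=0$ in (11) gives the characteristic polynomial

$$
\Delta(s+i\Omega)\Delta(s-i\Omega)\Big[\ell^2-m\ell G_c+\lambda^2\Big(1-\frac{\lambda^2}{m^2}\Big)G_+G_-\Big].
$$

For $\beta=0.05$ and $\Omega=2$, it is exactly

$$
\begin{aligned}
&1.100099s^8+1.1655s^7+11.702109s^6+6.98875s^5+17.319829s^4\\
&\qquad+3.8775s^3+5.616744s^2+0.272s+0.025344.
\end{aligned}
$$

For $\beta=0.01$ and $\Omega=3$, it is exactly

$$
\begin{aligned}
&1.100099s^8+1.0731s^7+23.165185s^6+12.27381s^5+96.047537s^4\\
&\qquad+13.92339s^3+72.50833s^2+0.7209s+0.649539.
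\end{aligned}
$$

Put $s=i\nu$ with $\nu>0$. For small $\nu$, both values lie in the first quadrant. They lie in quadrants II, III, IV, I, II, III, IV, in that order, at

$$
\nu^2=0.05,\ 0.2,\ 0.5,\ 1,\ 2,\ 6,\ 10\qquad\text{and}\qquad \nu^2=0.03,\ 0.5,\ 1,\ 2,\ 6,\ 12,\ 20,
$$

respectively. The zeros of the real and imaginary parts are therefore real and interlace. By the Hermite–Biehler criterion [18], all roots of both polynomials have negative real part.

Theorem 1 thus applies in both cases, and Table 2 compares it with the estimates of [9]. For these parameters $\Omega_*<0.2$, so all the sorting can be done at speeds below $0.2$.

| $\beta$ | $\Omega_f$ | Constant speed [9] | Linear ramp [9] | Best overshoot [9] | Supremum (Theorem 1) |
|---|---|---|---|---|---|
| 0.05 | 2 | 55.23 | 63.88 | 98.43 | 100 |
| 0.01 | 3 | 10.72 | not reported | not reported | 100 |

*Table 2: Percentage of $\mathcal R$ attracted to balance.*

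## 6 Concluding remarks

We have shown that, for the two-ball ADB, local stability of the balanced state is enough to make balance as likely as desired. The competing attractors at the operating speed play no part, and the damping need not be large. Each further factor of ten in the failure probability costs only a fixed amount of extra time in our bound. It also follows that a constant-speed basin size can be independent of the spin-up only if it is already 100%.

The theorem identifies what speed variation can achieve in this model, but it is not yet a practical design. We have not estimated the constant $C$, which may be very large. The profile requires no knowledge of the ball positions or of the direction of the imbalance, but it does depend on $\lambda$, $\mu$, $\beta$ and $\zeta$. Since it follows unstable equilibria without feedback, it may be very sensitive to errors in these values. The balls are free at low speed, so the absence of gravity and dry friction also matters.

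It would be interesting to know whether a single profile can serve a prescribed wide range of eccentricities, and whether the result extends to three or more balls.
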